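\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bOm}{\bm{\Omega}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Fundamental Limits of Frames Under Random Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine how well a frame can perform when only a random subset of its vectors is used, as in analog coding with erasures and in multiple access with intermittent users. Haikin, Zamir and their coauthors conjectured that equiangular tight frames (ETFs), whose random subframes have the MANOVA spectrum, are asymptotically superior to all other frames. We prove this conjecture for the mean-square error and for the Shannon transform. Our tool is a Welch-type trace inequality, applied to matrices that evolve as the subframe grows. We show that at every noise level each frame of $n$ vectors falls short of the MANOVA value by at least $c/n$, while an ETF falls short by at most $C/n$. The MANOVA values are also the asymptotic optima in the noiseless problem. Furthermore, we find the large-system sum capacity of code-division multiple access, optimized over the signatures, for users with different bounded fading laws.
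\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{F}{rames}, i.e., systems of $n$ vectors in a space of dimension $m<n$, serve as signatures in code-division multiple access (CDMA), as non-orthogonal pilots, and as analog codes against erasures. Their design is well understood when all $n$ vectors are in use. With equal powers, the sum capacity is maximized by tight frames \cite{RM}, which meet the Welch bound \cite{Welch}. With unequal powers, the strongest users receive private dimensions and the others share the remainder \cite{VA}.

In many applications, however, only a random subset of the vectors is in use, since coefficients are erased and users fall silent. Performance then depends on the spectrum of a random subframe, and different tight frames behave very differently. Haikin and Zamir \cite{HZ} observed that equiangular tight frames (ETFs) amplify noise less than the other frames they examined, and gave evidence that no frame does better. Random subframes of ETFs were found to follow Wachter's MANOVA law \cite{HZG17}. The monograph of Haikin, Gavish, Mixon and Zamir \cite{HGMZ} puts forward the superiority of ETFs over all frame families, with the mean-square error and the Shannon transform as measures of quality. We call this the \emph{ETF superiority conjecture}. The closest converse known to us is the erasure Welch bound \cite{HZG18}, which controls the second, third and fourth moments of the subframe spectrum. These moments do not determine either measure.

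In this paper, we prove the conjecture. We use a Welch-type trace inequality. It resembles the equal-power case of the method that Yuan, Fan and Zhang \cite{YFZ} used for pilot design in multiuser MIMO, which has its origin in \cite{VA}. There, the powers of the users fix the diagonal of a Gram matrix, and the sequence length limits its rank. Among the spectra compatible with these constraints there is a smallest one in the majorization order, and it bounds every Schur-concave throughput. If this is applied to the random subframe itself, the bound is loose, because a frame cannot make all of its subframes ideal at once. We apply the trace inequality instead to the vectors that have \emph{not yet been selected}, after whitening by those that have. This bounds the second derivative of the log-determinant along a path on which vectors are added while the noise level is lowered. On a suitable straight path the bound is exact for the MANOVA law.

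The resulting converse holds in every dimension and needs neither tightness nor equal norms. We complement it by showing that a unit-norm tight frame misses the MANOVA value by at most a constant times the normalized sum of the fourth powers of its cross-correlations. Hence ETFs are optimal in the limit, and their excess has the smallest possible order, $1/n$.

The same ideas handle fading and the near-far effect. Each user is assigned a deterministic effective power, and the smallest majorizing vector of \cite{VA,YFZ}, formed from these powers, gives the optimal sum rate in the large-system limit.

\subsection{Other Related Work}
Optimal frames for one or two erasures were studied in \cite{GKK,HP}. Convergence to the MANOVA law \cite{Wachter} has been proved for Fourier frames with random rows \cite{Farrell}, for Paley ETFs \cite{MMP}, and for tight frames with coherence $n^{-1/2+o(1)}$ \cite{Kunisky}; see also \cite{AF,HGMZ}. These results evaluate given frames and do not exclude better ones.

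Several of our ingredients are known. The trace identity for leave-one-out signal-to-interference ratios is used in \cite{TH}. Mourtada \cite{Mourtada} applied Jensen's inequality to leverage scores to bound the least-squares risk of any whitened random design; an argument of that kind covers \emph{tight} frames. The expected characteristic polynomial of a random subframe appears in \cite{MSS}. Together with Jensen's inequality it offers another route to the Shannon transform bound, but not to the mean-square error. Moving a spectral parameter while adding rank-one terms is familiar from \cite{BSS}. Our effective powers are those of the coherent potential approximation \cite{Soven}, and related quantities appear in the capacity formulas of \cite{TCSV}.

\subsection{Organization}
Section~\ref{sec:pre} gives the model and states the conjecture. Section~\ref{sec:conv} contains the converse bounds, and Section~\ref{sec:ach} shows that they are attained. Section~\ref{sec:fad} treats fading and unequal powers, and Section~\ref{sec:con} concludes. The longer proofs are in the appendices.

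\subsection{Notation}
Logarithms are natural, $(\cdot)^\dagger$ is the Hermitian transpose, $\|\cdot\|$ is the Euclidean or operator norm, and $x^+=\max\{x,0\}$. A vector majorizes another if, for every $j$, the sum of its $j$ largest entries is at least the corresponding sum for the other, and the totals agree. For quantities $a_i$ indexed by the frame vectors, $\av{a}=\frac1n\sum_i\E a_i$. The positive constants $c$ and $C$ may change from line to line. They depend neither on the frame nor on $n$, and they can be chosen uniformly when the parameters $(\gamma,p,z)$ below range over a compact subset of $(0,1)^2\times(0,\infty)$.

\section{Preliminaries}\label{sec:pre}
\subsection{System Model}
A frame is a matrix $\bF=[\f_1,\dots,\f_n]\in\mathbb{C}^{m\times n}$ with $\gamma=m/n<1$. Real frames are included. The frame is \emph{unit-norm} if $\|\f_i\|=1$ for all $i$, and such a frame is \emph{tight} if $\bF\bF^\dagger=\gamma^{-1}\bI$. An ETF is a unit-norm tight frame with $|\f_i^\dagger\f_j|^2=\frac{n-m}{m(n-1)}$ for all $i\ne j$.

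Let the random set $S$ contain each index independently with probability $p\in(0,1)$, and let $\bF_S$ consist of the columns in $S$. For a noise variance $z>0$, define
\begin{align}
\cE(\bF)&=\tfrac1n\,\E\tr\big(\bI+z^{-1}\bF_S\bF_S^\dagger\big)^{-1},\\
R(\bF)&=\tfrac1n\,\E\log\det\big(\bI+z^{-1}\bF_S\bF_S^\dagger\big).
\end{align}
In analog coding, $n\cE$ is the minimum mean-square error (MMSE) of a standard Gaussian vector observed through its noisy unerased frame coefficients. In CDMA, $nR$ is the ergodic sum capacity, and $n(\cE+p-\gamma)$ is the total MMSE of the active users.

The noiseless problem is usually posed for a unit-norm frame and a uniformly random set $S$ of fixed size $k$. Put $l=\min\{k,m\}$, and let $x_1,\dots,x_l$ be the $l$ largest eigenvalues of $\bF_S\bF_S^\dagger$. Their mean is $k/l$. Define
\begin{equation}
A_k(\bF)=\E\log\Big(\frac kl\cdot\frac1l\sum_{j=1}^l\frac1{x_j}\Big),\qquad
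B_k(\bF)=\E\Big[\frac1l\sum_{j=1}^l\log x_j\Big]-\log\frac kl .
\end{equation}
Thus $A_k\ge0$ is the average logarithm of the noise amplification, and $B_k\le0$ is the high-SNR Shannon transform. Both are infinite if some subframe has rank less than $l$.

\subsection{The MANOVA Benchmark}
Let $x_\pm=\big(\sqrt{p(1-\gamma)/\gamma}\pm\sqrt{1-p}\big)^2$. The MANOVA measure, normalized to total mass $\gamma$, is
\begin{equation}
\mu(dx)=\frac{\sqrt{(x_+-x)^+(x-x_-)^+}}{2\pi x(\gamma^{-1}-x)}\,dx+(\gamma-p)^+\delta_0+(p+\gamma-1)^+\delta_{1/\gamma}.
\end{equation}
If $\sqrt\gamma\,\bF$ consists of $m$ rows of a Haar unitary matrix and $|S|/n\to p$, then the eigenvalue counting measure of $\bF_S\bF_S^\dagger$, divided by $n$, converges to $\mu$ \cite{Wachter}. The transform $q^*=\int(z+x)^{-1}\mu(dx)$ is the positive root of
\begin{equation}\label{eq:quad}
z(z+\gamma^{-1})q^2+\big[(1-2\gamma)z+p/\gamma-1\big]q-\gamma(1-\gamma)=0,
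\end{equation}
whose discriminant is $(z+x_+)(z+x_-)$. We use the parametrization
\begin{equation}\label{eq:par}
q^*=\gamma\big[(1-p)s^*+py^*\big],\qquad zq^*=\gamma-py^*,\qquad y^*=\frac{s^*}{1+s^*}.
\end{equation}
By monotonicity these equations have a unique solution with $s^*>0$, and eliminating $s^*$ gives \eqref{eq:quad}. The benchmark values are
\begin{equation}
\cE^*=zq^*,\qquad R^*=\int\log(1+x/z)\,\mu(dx).
\end{equation}
For $p\ne\gamma$, put $\ell=\min\{p,\gamma\}$. Letting $z\downarrow0$ in \eqref{eq:par} gives
\begin{equation}\label{eq:inv}
\frac1\ell\int_{x>0}\frac{\mu(dx)}x=\frac{\gamma(1-\ell)}{|p-\gamma|},
\end{equation}
so the noiseless benchmark values are
\begin{equation}
A^*=\log\frac{\max\{p,\gamma\}(1-\ell)}{|p-\gamma|},\qquad
B^*=\frac1\ell\int_{x>0}\log x\,\mu(dx)-\log\frac p\ell .
\end{equation}

\subsection{Problem Statement}
We seek the minima of $\cE$ and $A_k$, and the maxima of $R$ and $B_k$, over all unit-norm frames. The ETF superiority conjecture says that the limiting spectrum $\mu$ of ETF subframes cannot be improved upon. In other words, as $n\to\infty$ with $m/n\to\gamma$ and $k/n\to p$, the four optima should converge to $\cE^*$, $A^*$, $R^*$ and $B^*$.

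Our basic tool is the following lemma. Its first part, used for the result of Section~\ref{sec:fad}, is the construction of \cite{VA} and \cite[Appendix~C]{YFZ}. A short proof is included in Appendix~\ref{app:maj}.

\begin{lem}\label{lem:maj}
\begin{itemize}
\item[1)] Let $\mathbf a\in\mathbb R^n$ have positive entries, with $n>m$. There is a unique $\lambda>0$ with $\sum_i\min\{a_i,\lambda\}=m\lambda$. Let $\bm\lambda^*(\mathbf a)\in\mathbb R^m$ consist of the entries of $\mathbf a$ that exceed $\lambda$, completed with copies of $\lambda$. If $\g_i\in\mathbb C^m$ and $\|\g_i\|^2=a_i$, then the spectrum of $\sum_j\g_j\g_j^\dagger$ majorizes $\bm\lambda^*(\mathbf a)$. There are vectors for which this spectrum equals $\bm\lambda^*(\mathbf a)$ and each $\g_i$ is an eigenvector with eigenvalue $\max\{a_i,\lambda\}$.
\item[2)] The spectrum of any Hermitian $m\times m$ matrix $\bA$ majorizes the constant vector with the same sum, so $\tr\bA^2\ge(\tr\bA)^2/m$. In particular, any vectors in $\mathbb C^m$ satisfy the Welch bound $\sum_{i,j}|\g_i^\dagger\g_j|^2\ge(\sum_i\|\g_i\|^2)^2/m$.
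\end{itemize}
\end{lem}

\section{Converse Bounds}\label{sec:conv}
\subsection{The Noiseless Case with $k\le m$}
We begin with the setting of \cite{HZ}, where the method is easiest to see. After $j$ vectors have been selected, we project the other $n-j$ vectors onto the orthogonal complement of their span. This gives a new frame in dimension $m-j$, to which Lemma~\ref{lem:maj} applies afresh. Doing so at every step yields the following result, proved in Appendix~\ref{app:zf}.

\begin{thm}\label{thm:zf}
For every unit-norm frame and every $k\le m$,
\begin{equation}
A_k(\bF)\ge\log\frac{m(n-k+1)}{n(m-k+1)},\qquad
B_k(\bF)\le\frac1k\sum_{j=0}^{k-1}\log\frac{n(m-j)}{m(n-j)} .
\end{equation}
\end{thm}

The first bound tends to $A^*$ when $p<\gamma$.

\subsection{Arbitrary Noise and Load}
With noise, a selected vector no longer removes a dimension. The projection is then replaced by whitening, and the noise level must move together with the selection probability. Our main result is stated below and proved in Appendix~\ref{app:main}.

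\begin{thm}\label{thm:main}
For all $m<n$, $p\in(0,1)$ and $z>0$, every frame with $\sum_i\|\f_i\|^2\le n$ satisfies
\begin{equation}
\cE(\bF)\ge\cE^*+c/n .
\end{equation}
\end{thm}

\begin{cor}\label{cor:rate}
Under the same assumptions, $R(\bF)\le R^*-c/n$.
\end{cor}
\begin{IEEEproof}
We display the dependence on the noise variance. Since $\log(1+x/z)=\int_z^\infty\big(1-\frac v{v+x}\big)\frac{dv}v$,
\begin{equation}\label{eq:int}
R^*(z)-R(\bF;z)=\int_z^\infty\big[\cE(\bF;v)-\cE^*(v)\big]\frac{dv}v .
\end{equation}
The bracket is positive for all $v$, and is at least $c/n$ on $[z,2z]$.
\end{IEEEproof}

\begin{rmk}
Theorem~\ref{thm:main} is stronger than Corollary~\ref{cor:rate}, since it controls the derivative of the rate loss. Its main content concerns frames that are not tight. For a tight frame, $\sum_i\f_i^\dagger\bQ\f_i=\gamma^{-1}\tr\bQ$ for every matrix $\bQ$, which ties the MMSE directly to the signal-to-interference ratios. A general frame has no such relation, and the path used in Appendix~\ref{app:main} replaces it.
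\end{rmk}

\section{Achievability}\label{sec:ach}
\subsection{Effective Powers}
We work here with general random powers, since this is needed again in Section~\ref{sec:fad}. Let $d_1,\dots,d_n$ be independent, nonnegative and bounded, and let $\bD=\operatorname{diag}\{d_i\}$. Erasures correspond to $d_i=z^{-1}1_{\{i\in S\}}$. Given $\tau_i\in(0,1]$, define
\begin{equation}\label{eq:omega}
\omega_i=\frac{\E[d_i/(1+\tau_id_i)]}{\E[1/(1+\tau_id_i)]},\qquad
\beta_i=\E\log\frac{1+\tau_id_i}{1+\tau_i\omega_i},\qquad
\kappa_i=\frac{\tau_i}{1+\tau_i\omega_i},
\end{equation}
and $\bOm=\operatorname{diag}\{\omega_i\}$. We call $\omega_i$ the effective power of user $i$. It satisfies
\begin{equation}\label{eq:eff}
\E\frac1{1+\tau_id_i}=\frac1{1+\tau_i\omega_i},\qquad
\E\frac{d_i}{1+\tau_id_i}=\frac{\omega_i}{1+\tau_i\omega_i}.
\end{equation}
The next theorem shows when the random powers can be replaced by the effective ones. The proof is in Appendix~\ref{app:eff}.

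\begin{thm}\label{thm:eff}
Let $\bF$ be unit-norm, with $\|\bF\|^2\le b$ and $d_i\le b$ for all $i$. Suppose that $\bK^0=\bF^\dagger(\bI+\bF\bOm\bF^\dagger)^{-1}\bF$ has diagonal entries $\kappa_i$. Put $\eta_0=\sum_{i\ne j}|K^0_{ij}|^4$ and $u_i=\f_i^\dagger(\bI+\sum_{j\ne i}d_j\f_j\f_j^\dagger)^{-1}\f_i$. Then, with $C$ depending only on $b$,
\begin{align}
\E\sum_i(u_i-\tau_i)^2&\le C\eta_0,\label{eq:var}\\
\E\log\det(\bI+\bF\bD\bF^\dagger)&\ge\log\det(\bI+\bF\bOm\bF^\dagger)+\sum_i\beta_i-C\eta_0.\label{eq:low}
\end{align}
\end{thm}

\subsection{Optimality of ETFs}
We return to erasures and define $\eta(\bF)=\frac1n\sum_{i\ne j}|\f_i^\dagger\f_j|^4$. The following result is proved in Appendix~\ref{app:etf}.

\begin{thm}\label{thm:etf}
Every unit-norm tight frame satisfies
\begin{equation}
\cE(\bF)\le\cE^*+C\eta(\bF),\qquad R(\bF)\ge R^*-C\eta(\bF).
\end{equation}
\end{thm}

\begin{cor}\label{cor:etf}
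For all $m<n$, the quantities $\min_{\bF}\cE(\bF)-\cE^*$ and $R^*-\max_{\bF}R(\bF)$, taken over unit-norm frames, lie in $[c/n,\,C/n]$. The same bounds hold for $\cE(\bF)-\cE^*$ and $R^*-R(\bF)$ whenever $\bF$ is an ETF.
\end{cor}
\begin{IEEEproof}
The lower bounds are Theorem~\ref{thm:main} and Corollary~\ref{cor:rate}. An ETF has $\eta=(1-\gamma)^2/(\gamma^2(n-1))$, so Theorem~\ref{thm:etf} gives the upper bounds. For arbitrary $(m,n)$, take $m$ random rows of the $n$-point Fourier matrix and normalize the columns. This frame is tight. Each cross-correlation is an average of $m$ samples, drawn without replacement, from a population of unit-modulus numbers with mean zero. Its fourth absolute moment is $O(m^{-2})$, by Hoeffding's comparison with independent sampling. Hence some choice of rows has $\eta\le C/n$.
\end{IEEEproof}

\begin{rmk}\label{rmk:finite}
An ETF need not be exactly optimal at finite $n$. The nine cyclic shifts of the vectors $(0,1,-e^{2\pi \mathrm i j/3})/\sqrt2$, $j=0,1,2$, form an ETF in $\mathbb C^3$ with three linearly dependent vectors. As $z\downarrow0$, $n\cE(\bF)\to\E[m-\operatorname{rank}\bF_S]$. So, for small $z$, this ETF is beaten by any unit-norm frame in general position.
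\end{rmk}

\subsection{Asymptotic Analysis of the Noiseless Case}
The noiseless problem is settled for both $k<m$ and $k>m$ by the next theorem, whose proof is in Appendix~\ref{app:asy}.

\begin{thm}\label{thm:asy}
Let $m/n\to\gamma\in(0,1)$ and $k/n\to p\in(0,1)$ with $p\ne\gamma$. Then, over complex unit-norm frames,
\begin{equation}
\inf_{\bF}A_k(\bF)\to A^*,\qquad\sup_{\bF}B_k(\bF)\to B^*,
\end{equation}
and one sequence of frames attains both limits.
\end{thm}

\begin{rmk}
A single rank-deficient subframe makes $A_k$ and $B_k$ infinite, and ETFs can have such subframes. For this reason, the sequence in Theorem~\ref{thm:asy} is built from Haar matrices. By Corollary~\ref{cor:etf}, every sequence of ETFs attains the same values if each $x_j$ is replaced by $x_j+z$ and the limit $z\downarrow0$ is taken after $n\to\infty$.
\end{rmk}

\section{Sum-Rate Optimization with Fading and Unequal Powers}\label{sec:fad}
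We now consider CDMA with $n>m$ classes of users. The received power of a user in class $i$ is distributed as a bounded variable $d_i\ge0$ that is not almost surely zero. There are $L$ users in each class, with independent powers, and the signatures are unit vectors in $\mathbb C^{mL}$. The receiver knows the channel, while the signatures depend only on its statistics. The optimal sum rate, normalized by $L$, is
\begin{equation}
R_L=\max_{\bF}\ \frac1L\,\E\log\det(\bI+\bF\bD\bF^\dagger).
\end{equation}

For $\lambda>0$, let $\tau_i$ be the largest $\tau\in(0,1]$ such that
\begin{equation}\label{eq:tau}
\E\frac{\tau}{1+\tau d_i}\le\frac1{1+\lambda},
\end{equation}
and define $\omega_i$, $\beta_i$ and $\kappa_i$ by \eqref{eq:omega}. Choose $\lambda$ so that
\begin{equation}\label{eq:level}
\sum_{i=1}^n\min\{\omega_i/\lambda,1\}=m .
\end{equation}
Such a $\lambda$ exists, because the left side is continuous in $\lambda$ and tends to $n$ and $0$ at the two ends of $(0,\infty)$. The following theorem is proved in Appendix~\ref{app:fad}.

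\begin{thm}\label{thm:fad}
Let $R_\infty=\sum_{i=1}^n\beta_i+\sum_{j=1}^m\log\big(1+\lambda^*_j(\bm\omega)\big)$. For every $L\ge1$,
\begin{equation}
R_\infty-C'/L\le R_L\le R_\infty,
\end{equation}
where $C'$ depends only on $n$ and on the bound on the powers.
\end{thm}

\begin{rmk}
Without fading, $\omega_i=d_i$ and $\beta_i=0$, and we recover the sum capacity of \cite{VA}. With fading, our construction gives a user a private dimension when $1/\E[(1+d_i)^{-1}]-1>\lambda$. For a user that is active with probability $p$, the left side is at most $p/(1-p)$. Thus a rarely active user shares its dimension, however strong it is when active.
\end{rmk}

\section{Conclusions}\label{sec:con}
In this paper, we proved the ETF superiority conjecture for the mean-square error and the Shannon transform. No frame reaches the MANOVA values at a positive noise level, and ETFs approach them at the optimal order $1/n$. The MANOVA values are also the asymptotic optima without noise. In addition, we found the optimal large-system sum rate of CDMA with fading and unequal powers.

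Several questions are left open. We have not shown that the MANOVA law is optimal for the extreme eigenvalues or the condition number of a subframe, nor for moments of order higher than four. Our MMSE converse covers erasures but not general fading. It would also be of interest to know whether ETFs have the best coefficient of $1/n$.

\appendices
\section{Proof of Lemma~\ref{lem:maj}}\label{app:maj}
The function $\lambda\mapsto\sum_i\min\{a_i/\lambda,1\}$ is continuous. It equals $n$ for small $\lambda$ and then decreases strictly to zero, so it takes the value $m$ once. Let $o$ be the number of entries that exceed this $\lambda$. Since $n>m$ and all entries are positive, $o<m$.

The Gram matrix of the $\g_i$ has diagonal $\mathbf a$ and the same nonzero eigenvalues as $\sum_j\g_j\g_j^\dagger$. By Schur's theorem \cite{MOA}, its spectrum majorizes its diagonal. This gives the required inequalities for the first $o$ partial sums. For $o\le j\le m$, the $j$th partial sum of the spectrum is concave in $j$, that of $\bm\lambda^*$ is affine, and the two agree at $j=m$. The other inequalities follow.

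The $n-o$ entries not exceeding $\lambda$ have sum $(m-o)\lambda$. They are therefore majorized by $m-o$ copies of $\lambda$ padded with zeros. By Horn's converse to Schur's theorem \cite{MOA}, they are the squared norms of vectors in $\mathbb C^{m-o}$ with $\sum\g_i\g_i^\dagger=\lambda\bI$. Placing the other $o$ vectors on new orthogonal axes proves part 1. Part 2 holds because the sum of squares is Schur-convex; for the last claim take $\bA=\sum_i\g_i\g_i^\dagger$.

\section{Proof of Theorem~\ref{thm:zf}}\label{app:zf}
We may assume that any $k$ of the vectors are linearly independent, since otherwise both bounds are trivial. Let $i_1,i_2,\dots$ be a uniformly random ordering of the indices. For $0\le j<k$, let $\alpha_j$ be the expected logarithm of the squared distance from $\f_{i_{j+1}}$ to the span of $\f_{i_1},\dots,\f_{i_j}$. Then $\alpha_0=0$.

Fix $j\le k-2$ and condition on $i_1,\dots,i_j$. Project the other $n'=n-j$ vectors onto the orthogonal complement of the span, which has dimension $m'=m-j$. The projections are nonzero. Let $\g_i$ be these projections scaled to unit norm. Adding $\f_{i_{j+1}}$ to the span multiplies the squared distance of $\f_{i_{j+2}}$ by $1-|\g_{i_{j+1}}^\dagger\g_{i_{j+2}}|^2$. By Lemma~\ref{lem:maj}, the mean of $|\g_i^\dagger\g_{i'}|^2$ over distinct pairs is at least $\frac{n'-m'}{m'(n'-1)}$. Exchangeability and Jensen's inequality give
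\begin{equation}
\alpha_{j+1}-\alpha_j\le\log\frac{n'(m'-1)}{m'(n'-1)} .
\end{equation}
Summing, we obtain $\alpha_j\le\log\frac{n(m-j)}{m(n-j)}$.

The Gram determinant is the product of the successive squared distances, so $kB_k=\sum_{j<k}\alpha_j$. Each diagonal entry of $(\bF_S^\dagger\bF_S)^{-1}$ is the reciprocal of the squared distance from one selected vector to the span of the other $k-1$. The arithmetic--geometric mean inequality therefore gives $A_k\ge-\alpha_{k-1}$. Both bounds follow.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\emph{Step 1: The path.} With $s^*$ from \eqref{eq:par}, set
\begin{equation}
\sigma=(1-p)s^*,\qquad H=\frac{\gamma+\sigma}{\gamma\sigma(1+\sigma)} .
\end{equation}
For $t\in[0,p]$, define
\begin{equation}
r=1-t+\sigma,\quad z_t=Hr-\gamma^{-1},\quad w_t=\frac{1-t}r,\quad y_t=\frac\sigma r,\quad q_t=\frac{\gamma+\sigma}{Hr}=\frac{\gamma\sigma(1+\sigma)}r .
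\end{equation}
Substitution gives $w_t+y_t=1$, $z_0=1/\sigma$, and
\begin{equation}\label{eq:id0}
z_tq_t=\gamma-ty_t .
\end{equation}
At $t=p$ we have $y_p=y^*$ and $q_p=q^*$. Comparing \eqref{eq:id0} with \eqref{eq:par} shows that $z_p=z$. In particular, $z_t\ge z>0$ on the whole path.

At time $t$, let $S$ contain each index independently with probability $t$. Put
\begin{equation}
\bQ=(z_t\bI+\bF_S\bF_S^\dagger)^{-1},\qquad q=\tfrac1n\E\tr\bQ,\qquad
s_i=\f_i^\dagger\big(z_t\bI+\bF_{S\setminus i}\bF_{S\setminus i}^\dagger\big)^{-1}\f_i,
\end{equation}
and $W_i=1/(1+s_i)$, $Y_i=1-W_i$. The variable $s_i$ is independent of the event $\{i\in S\}$. By the Sherman--Morrison formula, $\f_i^\dagger\bQ\f_i$ equals $s_i$ if $i\notin S$ and $Y_i$ if $i\in S$. Taking the expected trace of $\bQ(z_t\bI+\bF_S\bF_S^\dagger)=\bI$, we obtain
\begin{equation}\label{eq:id}
z_tq=\gamma-t\av Y .
\end{equation}
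We must bound $q-q_t$ from below at $t=p$.

\emph{Step 2: Two derivatives.} Let $\Phi(t)=\frac1n\E\log\det(z_t\bI+\bF_S\bF_S^\dagger)$. For any set function $\phi$,
\begin{align}
\frac d{dt}\E\phi(S)&=\frac1{1-t}\E\sum_{i\notin S}\big[\phi(S+i)-\phi(S)\big],\\
\frac{d^2}{dt^2}\E\phi(S)&=\frac1{(1-t)^2}\E\sum_{i\ne j\notin S}\big[\phi(S+i+j)-\phi(S+i)-\phi(S+j)+\phi(S)\big],
\end{align}
where the last sum runs over ordered pairs of distinct indices outside $S$. Adding an index $i\notin S$ increases the log-determinant by $-\log W_i$, and decreases $\tr\bQ$ by $W_i\f_i^\dagger\bQ^2\f_i$. The second difference of the log-determinant is $\log(1-\xi_{ij})$, where $\xi_{ij}=W_iW_j|\f_i^\dagger\bQ\f_j|^2$. Since $dz_t/dt=-H$, the function $X=\Phi'$ satisfies
\begin{align}
X&=-\av{\log W}-Hq,\label{eq:X}\\
nX'&=\frac1{(1-t)^2}\E\sum_{i\ne j\notin S}\log(1-\xi_{ij})+\frac{2H}{1-t}\E\sum_{i\notin S}W_i\f_i^\dagger\bQ^2\f_i-H^2\,\E\tr\bQ^2 .\label{eq:X1}
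\end{align}

\emph{Step 3: Majorization.} Consider the whitened unselected vectors $\g_i=W_i^{1/2}\bQ^{1/2}\f_i$, $i\notin S$. They satisfy $\|\g_i\|^2=Y_i$ and $|\g_i^\dagger\g_j|^2=\xi_{ij}$. Let $\bA=\frac1{1-t}\sum_{i\notin S}\g_i\g_i^\dagger$. Using $\log(1-\xi)\le-\xi-\xi^2/2$ in \eqref{eq:X1} and completing the square, we get
\begin{equation}
X'\le-\frac1n\E\tr(\bA-H\bQ)^2+\frac{\av{Y^2}}{1-t}-N_1,\qquad
N_1=\frac1{2n(1-t)^2}\E\sum_{i\ne j\notin S}\xi_{ij}^2 .
\end{equation}
Here the term $\av{Y^2}/(1-t)$ compensates for the terms $i=j$ in $\tr\bA^2$. Part 2 of Lemma~\ref{lem:maj} and Jensen's inequality give
\begin{equation}
\frac1n\E\tr(\bA-H\bQ)^2\ge\frac{(\av Y-Hq)^2}\gamma\ge-\frac2r(\av Y-Hq)-\frac\gamma{r^2},
\end{equation}
where the second step is $(\av Y-Hq+\gamma/r)^2\ge0$. We now subtract $2X/r$. By \eqref{eq:X} the terms in $q$ cancel. As $1/r=w_t/(1-t)$, what remains is
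\begin{equation}\label{eq:ode}
X'-\frac2rX\le\frac\gamma{r^2}+\frac{\av{\chi(W)}}{1-t}-N_1,\qquad
\chi(w)=(1-w)^2+2w_t(1-w+\log w).
\end{equation}

On $(0,1]$ we have $\chi'(w)=2(1-w)(w_t-w)/w$, so $\chi$ is largest at $w_t$. More precisely,
\begin{equation}\label{eq:chi}
\chi(w_t)-\chi(w)\ge\tfrac13y_t(w-w_t)^2 .
\end{equation}
To see this for $w<w_t$, integrate $\chi'(v)\ge2y_t(w_t-v)$ over $[w,w_t]$. For $w>w_t$, integrate $-\chi'(v)\ge2(1-v)(v-w_t)$ over $[w_t,w]$, using $1-v\ge y_t(w-v)/(w-w_t)$.

\emph{Step 4: Comparison.} Let $X_*=-\log w_t-Hq_t=\log\frac r{1-t}-\frac{\gamma+\sigma}r$. Direct differentiation gives
\begin{equation}
(r^2X_*)'=\gamma+2\sigma+\frac{\sigma^2}{1-t}+2r\log w_t=\gamma+\frac{r^2\chi(w_t)}{1-t}.
\end{equation}
Since $(r^2X)'=r^2(X'-2X/r)$, inequalities \eqref{eq:ode} and \eqref{eq:chi} imply
\begin{equation}
\big(r^2(X_*-X)\big)'\ge r^2(N_1+N_2),\qquad N_2=\tfrac13y_t\av{(Y-y_t)^2}.
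\end{equation}
At $t=0$ we have $q=\gamma\sigma=q_0$ and $s_i=\sigma\|\f_i\|^2$. The power constraint and Jensen's inequality give $-\av{\log W}\le\log(1+\sigma)=-\log w_0$, so $X(0)\le X_*(0)$. As $r$ is decreasing, it follows that
\begin{equation}
X_*(p)-X(p)\ge\int_0^p(N_1+N_2)\,dt .
\end{equation}
On the other hand, at $t=p$, the concavity of the logarithm together with \eqref{eq:id0} and \eqref{eq:id} gives
\begin{equation}
X_*-X=\Big\langle\log\frac W{w_p}\Big\rangle+H(q-q^*)\le\frac{y_p-\av Y}{w_p}+H(q-q^*)=\Big(\frac z{pw_p}+H\Big)(q-q^*).
\end{equation}
Therefore
\begin{equation}\label{eq:gap}
\cE(\bF)-\cE^*=z(q-q^*)\ge c\int_0^p(N_1+N_2)\,dt\ge0 .
\end{equation}

\emph{Step 5: The term $c/n$.} Let $t\le\min\{p,(1-\gamma)/2\}$. Then $(1-t)/\gamma-1\ge(1-\gamma)/(2\gamma)$ and $y_t\ge\sigma/(1+\sigma)$. The Welch bound for the vectors $\g_i$ and Jensen's inequality give
\begin{equation}
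\frac1n\E\sum_{i\ne j\notin S}\xi_{ij}\ge(1-t)\Big[\frac{1-t}\gamma\av Y^2-\av{Y^2}\Big].
\end{equation}
If all $Y_i$ were equal to $y_t$, the right side would be at least a positive constant. Since $0\le Y_i\le1$, there are therefore constants $c_1,c_2>0$ such that it is at least $c_1$ whenever $\av{(Y-y_t)^2}\le c_2$. In that case the Cauchy--Schwarz inequality gives $\E\sum\xi_{ij}^2\ge n^{-2}(\E\sum\xi_{ij})^2\ge c_1^2$, so $N_1\ge c_1^2/(2n)$. In the opposite case $N_2\ge y_tc_2/3$. Thus $N_1+N_2\ge c/n$ on this interval of $t$, and \eqref{eq:gap} completes the proof.

\section{Proof of Theorem~\ref{thm:eff}}\label{app:eff}
In this appendix all constants depend only on $b$. For weights $\mathbf x\in[0,b]^n$, let
\begin{equation}
\bK=\bF^\dagger\Big(\bI+\sum_jx_j\f_j\f_j^\dagger\Big)^{-1}\bF,
\end{equation}
and let $u_i\in[0,1]$ be the value of $K_{ii}$ when $x_i$ is set to zero. Then $K_{ii}=u_i/(1+x_iu_i)$, $|K_{ij}|\le1$, and $\|\bK\|\le b$.

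We interpolate between the effective and the true powers. At time $t\in[0,1]$, independently for each $i$, let $x_i=d_i$ with probability $t$ and $x_i=\omega_i$ otherwise. For a bounded function $\phi$ of the weights,
\begin{equation}
\frac d{dt}\E\phi=\E\,\mathcal L\phi,\qquad
\mathcal L\phi(\mathbf x)=\sum_l\big[\E'\phi(\mathbf x^{l\to d_l'})-\phi(\mathbf x^{l\to\omega_l})\big].
\end{equation}
Here $\mathbf x^{l\to a}$ is $\mathbf x$ with its $l$th entry replaced by $a$, and $\E'$ averages over an independent copy $d_l'$ of $d_l$.

Define $h_l(u)=\E\log(1+d_lu)-\log(1+\omega_lu)$. By \eqref{eq:omega} and \eqref{eq:eff}, $h_l(\tau_l)=\beta_l$ and $h_l'(\tau_l)=0$. Also $|h_l''|\le b^2$. Replacing $x_l$ by $a$ changes $K_{ij}$ by $-\theta_l(a)K_{il}K_{lj}$, where
\begin{equation}
\theta_l(a)=\frac{a-x_l}{1+(a-x_l)K_{ll}}=(1+x_lu_l)^2\frac a{1+au_l}-x_l(1+x_lu_l).
\end{equation}
Hence $|\theta_l|\le C$, and
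\begin{equation}\label{eq:Delta}
\Delta_l:=\E'\theta_l(d_l')-\theta_l(\omega_l)=(1+x_lu_l)^2h_l'(u_l),\qquad|\Delta_l|\le C|u_l-\tau_l| .
\end{equation}

Let $\mathbf P$ be the symmetric matrix with $P_{ij}=|K_{ij}|^2$ for $i\ne j$ and with zero diagonal. Its row sums are at most $b^2$, so $\|\mathbf P\|\le b^2$. Put
\begin{equation}
U=\sum_i(u_i-\tau_i)^2,\qquad V=\sum_{i,j}P_{ij}^2 .
\end{equation}
We claim that $\mathcal L(U+V)\le C(U+V)$.

First consider $U$. The variable $u_i$ does not depend on $x_i$. For fixed $x_i$ it equals $K_{ii}/(1-x_iK_{ii})$. This function of $K_{ii}$ has bounded first and second derivatives on the range $[0,1/(1+x_i)]$. A Taylor expansion in $K_{ii}$ gives
\begin{equation}
\mathcal L(u_i-\tau_i)^2\le C|u_i-\tau_i|\sum_lP_{il}|\Delta_l|+C\sum_lP_{il}^2 .
\end{equation}
Summing over $i$ and using \eqref{eq:Delta} and $\|\mathbf P\|\le b^2$, we get $\mathcal LU\le C(U+V)$.

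Next consider $V$, and fix $i\ne j$. A change of $x_i$ or $x_j$ multiplies $K_{ij}$ by a bounded factor, and so contributes at most $CP_{ij}^2$ to $\mathcal L|K_{ij}|^4$. For the other indices we use
\begin{equation}
|k+\epsilon|^4=|k|^4+4|k|^2\operatorname{Re}(\bar k\epsilon)+O(|k|^2|\epsilon|^2+|\epsilon|^4).
\end{equation}
With $\bm\Delta=\operatorname{diag}\{\Delta_l\}$, we have $|\sum_{l\ne i,j}K_{il}\Delta_lK_{lj}|\le|(\bK\bm\Delta\bK)_{ij}|+C|K_{ij}|$. Since $|K_{ij}|\le1$, it follows that
\begin{equation}
\mathcal L|K_{ij}|^4\le C\Big[P_{ij}^2+|(\bK\bm\Delta\bK)_{ij}|^2+\sum_l\big(P_{ij}P_{il}P_{lj}+P_{il}^2P_{lj}^2\big)\Big].
\end{equation}
We sum over $i\ne j$. The second term gives at most $b^4\sum_l\Delta_l^2\le CU$. The third gives $\tr\mathbf P^3\le b^2V$. The fourth gives at most $b^2V$, because $\sum_jP_{lj}^2\le\sum_jP_{lj}\le b^2$. This proves the claim.

At $t=0$ we have $\bK=\bK^0$. The hypothesis $K^0_{ii}=\kappa_i$ means that $u_i=\tau_i$, so $U+V=\eta_0$. By Gr\"onwall's inequality, $\E(U+V)\le C\eta_0$ for all $t\in[0,1]$. At $t=1$ this gives \eqref{eq:var}. Finally,
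\begin{equation}
\mathcal L\log\det\Big(\bI+\sum_jx_j\f_j\f_j^\dagger\Big)=\sum_lh_l(u_l)\ge\sum_l\beta_l-CU .
\end{equation}
Taking expectations and integrating over $t$ gives \eqref{eq:low}.

\section{Proof of Theorem~\ref{thm:etf}}\label{app:etf}
Fix $z_0>0$. The constants below are uniform over $z\ge z_0$. We apply Theorem~\ref{thm:eff} with $d_i=z^{-1}1_{\{i\in S\}}$, $b=\max\{1/\gamma,1/z_0\}$, and $\tau_i=\tau=zs^*$. By \eqref{eq:eff} and \eqref{eq:par}, the common values of $\kappa_i$ and $\omega_i$ satisfy $\gamma\kappa=zq^*$ and $\omega\kappa=py^*$. Adding these gives $\kappa=1/(1+\omega/\gamma)$. Hence $1/\tau=1/\kappa-\omega\ge1$, so $\tau$ is admissible. Tightness gives $\bK^0=\kappa\bF^\dagger\bF$. The hypothesis on the diagonal therefore holds, and \eqref{eq:var} yields
\begin{equation}
\av{(u-\tau)^2}\le C\eta(\bF).
\end{equation}

Define $a(u)=\E[u/(1+d_1u)]$ and $g(u)=pu/(z+u)$. Let $\bQ=(\bI+\bF\bD\bF^\dagger)^{-1}$. Tightness gives $\tr\bQ=\gamma\sum_i\f_i^\dagger\bQ\f_i$, and in any case $\tr\bQ=m-\sum_id_i\f_i^\dagger\bQ\f_i$. Since $\f_i^\dagger\bQ\f_i=u_i/(1+d_iu_i)$ and $u_i$ is independent of $d_i$,
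\begin{equation}
\cE(\bF)=\gamma\av{a(u)}=\gamma-\av{g(u)} .
\end{equation}
By \eqref{eq:par}, likewise $\cE^*=\gamma a(\tau)=\gamma-g(\tau)$. Thus $\psi=\gamma a+g$ satisfies $\av{\psi(u)}=\psi(\tau)$. On $[0,1]$ we have $\psi'\ge\gamma(1-p)$ and $|\psi''|\le C$, so Taylor's theorem gives $|\av u-\tau|\le C\eta(\bF)$. As $|g'|$ and $|g''|$ are at most $C/z$,
\begin{equation}
\cE(\bF)-\cE^*=g(\tau)-\av{g(u)}\le C\eta(\bF)/z .
\end{equation}
This is the first bound. Inserting it into \eqref{eq:int} gives the second.

\section{Proof of Theorem~\ref{thm:asy}}\label{app:asy}
\emph{Converse.} Fix $z>0$ and any sequence of unit-norm frames. Let $S'$ contain each index independently with probability $k/n$. Couple it with the uniform $k$-subset $S$ so that one set contains the other. Their expected symmetric difference has size at most $\sqrt n$. Adding one vector changes $\tr(z\bI+\bF_S\bF_S^\dagger)^{-1}$ by at most $1/z$, and changes the log-determinant by at most $\log(1+1/z)$. By the Efron--Stein inequality, the trace for $S'$ has variance at most $n/z^2$. Theorem~\ref{thm:main} and Corollary~\ref{cor:rate} therefore carry over to $S$. After removing the $m-l$ zero eigenvalues, they give
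\begin{align}
\frac1n\sum_{j=1}^l\frac1{x_j}&\ge\frac1n\sum_{j=1}^l\frac1{z+x_j}\ge\int_{x>0}\frac{\mu(dx)}{z+x}-o_P(1),\\
\frac1n\E\sum_{j=1}^l\log x_j&\le\frac1n\E\sum_{j=1}^l\log(z+x_j)\le\int_{x>0}\log(z+x)\,\mu(dx)+o(1),
\end{align}
where $o_P(1)$ tends to zero in probability. The logarithm in the definition of $A_k$ is nonnegative, so a lower bound in probability gives a lower bound on $\liminf A_k$. Letting $z\downarrow0$ and using \eqref{eq:inv}, we obtain $\liminf A_k\ge A^*$ and $\limsup B_k\le B^*$.

\emph{Achievability.} Let $\bW$ be an $m\times n$ standard complex Gaussian matrix and $\bV=(\bW\bW^\dagger)^{-1/2}\bW$. Then $\bV$ consists of $m$ rows of a Haar unitary matrix. Let $\bF$ be $\bV$ with normalized columns, and let $\tilde x_j$ be the eigenvalues defined like $x_j$ for the frame $\sqrt{n/m}\,\bV$. Each ratio $\tilde x_j/x_j$ lies between the smallest and the largest squared column norm of $\sqrt{n/m}\,\bV$. The squared column norms of $\bV$ have the $\mathrm{Beta}(m,n-m)$ law. Its Chernoff bounds and a union bound give $\E\max_j|\log(\tilde x_j/x_j)|\to0$. It thus suffices to study the $\tilde x_j$.

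For $k>m$, the mean of an inverse Wishart matrix gives
\begin{equation}
\E\tr(\bV_S\bV_S^\dagger)^{-1}=\E\tr\big[(\bW_S\bW_S^\dagger)^{-1}\bW\bW^\dagger\big]=m+\frac{m(n-k)}{k-m}=\frac{m(n-m)}{k-m}.
\end{equation}
Since $\bV_S$ is an $m\times k$ corner of a Haar matrix, the case $k<m$ follows by exchanging $k$ and $m$. In both cases
\begin{equation}\label{eq:haar}
\E\,\frac1l\sum_{j=1}^l\frac1{\tilde x_j}=\frac mn\cdot\frac{n-l}{|k-m|}\to\frac{\gamma(1-\ell)}{|p-\gamma|}.
\end{equation}
Jensen's inequality now gives $\limsup\E A_k(\bF)\le A^*$. For $B_k$, use $\log\tilde x_j\ge\log(z+\tilde x_j)-z/\tilde x_j$. The $\tilde x_j$ are at most $n/m$, so Wachter's theorem applies to the first term, and \eqref{eq:haar} controls the second. Letting $z\downarrow0$ gives $\liminf\E B_k(\bF)\ge B^*$.

Hence some sequence of realizations has $\limsup(A_k-B_k)\le A^*-B^*$. By the converse, this sequence attains both limits.

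\section{Proof of Theorem~\ref{thm:fad}}\label{app:fad}
\emph{Upper bound.} Give every user the parameters of its class, and let the index $j$ run over all $nL$ users. The determinant $\det(\bI+\bF\bD\bF^\dagger)$ is affine in each $d_j$. By \eqref{eq:eff}, an affine function $\phi$ satisfies $\E[\phi(d_j)/(1+\tau_jd_j)]=\phi(\omega_j)/(1+\tau_j\omega_j)$. By independence,
\begin{equation}
\E\,\frac{\det(\bI+\bF\bD\bF^\dagger)}{\prod_j(1+\tau_jd_j)}=\frac{\det(\bI+\bF\bOm\bF^\dagger)}{\prod_j(1+\tau_j\omega_j)} .
\end{equation}
Taking logarithms and applying Jensen's inequality, we obtain
\begin{equation}
\E\log\det(\bI+\bF\bD\bF^\dagger)\le L\sum_{i=1}^n\beta_i+\log\det(\bI+\bF\bOm\bF^\dagger).
\end{equation}
Apply part 1 of Lemma~\ref{lem:maj} to the vectors $\sqrt{\omega_j}\,\f_j\in\mathbb C^{mL}$. By \eqref{eq:level}, the level in the lemma is $\lambda$, and the smallest majorizing vector consists of $L$ copies of $\bm\lambda^*(\bm\omega)$. Since the sum of $\log(1+x)$ over the eigenvalues is Schur-concave, $R_L\le R_\infty$.

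\emph{Lower bound.} We first check that
\begin{equation}\label{eq:kappa}
\kappa_i=\frac1{1+\max\{\omega_i,\lambda\}} .
\end{equation}
By \eqref{eq:eff}, $\kappa_i$ is the left side of \eqref{eq:tau} at $\tau=\tau_i$. If $\tau_i<1$, then \eqref{eq:tau} holds with equality, and $\kappa_i=\tau_i/(1+\tau_i\omega_i)<1/(1+\omega_i)$ shows that $\lambda>\omega_i$. If $\tau_i=1$, then $\kappa_i=1/(1+\omega_i)$, and \eqref{eq:tau} gives $\omega_i\ge\lambda$. This proves \eqref{eq:kappa}.

By Lemma~\ref{lem:maj}, there are unit vectors $\mathbf e_1,\dots,\mathbf e_n\in\mathbb C^m$ such that $\mathbf M=\sum_i\omega_i\mathbf e_i\mathbf e_i^\dagger$ has spectrum $\bm\lambda^*(\bm\omega)$ and $\mathbf M\mathbf e_i=\max\{\omega_i,\lambda\}\mathbf e_i$. For each class $i$, draw an independent Haar orthonormal basis $\mathbf v_{i,1},\dots,\mathbf v_{i,L}$ of $\mathbb C^L$. Assign the signature $\mathbf e_i\otimes\mathbf v_{i,a}$ to user $a$ of class $i$. Then $\|\bF\|^2\le n$ and $\bF\bOm\bF^\dagger=\mathbf M\otimes\bI_L$. By \eqref{eq:kappa}, the matrix $\bK^0$ has diagonal entries $\kappa_i$.

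The off-diagonal entries of $\bK^0$ vanish within a class. Between different classes they are bounded in modulus by $|\mathbf v_{i,a}^\dagger\mathbf v_{i',a'}|$, whose fourth moment is $2/(L(L+1))$. Some choice of bases therefore has $\eta_0\le2n^2$. Inequality \eqref{eq:low} now gives $LR_L\ge LR_\infty-C'$, which completes the proof.

\end{document}
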